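\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bm}{\mathbf m}

\title[Weight spaces over exp-polynomial Lie algebras]
{A short proof of the finiteness theorem for weight modules over
exp-polynomial Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of Billig and Zhao that
modules of highest weight type over exp-polynomial Lie algebras have
finite-dimensional weight spaces. The raising operators embed all weight
spaces of a given degree into one finite-dimensional space of functions.
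No Vandermonde determinants or systems of linear equations are needed. The same
argument lowers their bound on weight multiplicities over generalized
Virasoro algebras from $1\cdot3\cdots(2i+1)$ to $\binom{3i}{i}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Highest weight modules over affine Lie algebras and the Virasoro algebra have
finite-dimensional weight spaces because the Verma modules already do. For
algebras of higher rank, such as toroidal Lie algebras, quantum tori and
Lie algebras of vector fields on a torus, this reason is no longer available.

Such an algebra $G$ is graded by $\Z\times\Z^n$, and the first factor gives a
decomposition $G=G^-\oplus G^{(0)}\oplus G^+$. Inducing from a
$G^{(0)}$-module $V$, with $G^+V=0$, usually produces infinite-dimensional
homogeneous components. One therefore passes to the smallest graded quotient
$M(V)$ that still contains $V$. Berman and Billig \cite{BB} proved that the
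components of $M(V)$ are finite-dimensional if the structure constants of $G$
and $V$ are polynomials. Billig and Zhao \cite{BZ} extended this to
exp-polynomial structure constants. The resulting modules form one of the two
families in the classification theorems of \cite{LZ} and \cite{BF}.

The proof in \cite{BZ}, which builds on that of \cite{BB}, determines the linear
relations among spanning vectors of $M(V)$. It writes them as an infinite
linear system, shows by an extended Vandermonde determinant that this system
is equivalent to a finite one, and then counts equations and unknowns. We know
of no other proof of the general theorem. The version for superalgebras in
\cite[Lemma 2.4]{XL} refers back to this one. For current algebras one can
argue instead with an ideal of finite codimension in the coefficient ring, as in
\cite[Proposition 5.1]{Sa}, but that method does not apply to
the simple Lie algebra of vector fields on a torus.

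Our observation is that the relations need not be determined. We send a vector
$x$ to the functions $\gamma\mapsto g_{m_1}(\gamma_1)\cdots g_{m_r}(\gamma_r)x$
obtained by raising it back to $V$, and we bound the image of this map. For
that we need only a finite \emph{spanning} set of functions, whereas the
determinant serves to prove their \emph{linear independence}. Lemma 2.1 and
Corollaries 2.2--2.4 of \cite{BZ} thus drop out, together with the linear
systems. One argument covers both main theorems of \cite{BZ}, and the bound it
gives is uniform in the $\Z^n$-degree.

The ingredients that remain are not new. Detecting the radical by raising
operators is the standard idea behind the Shapovalov form \cite{Sh}. The proof
of \cite[Theorem 1.5]{BZ} uses it too, states that the resulting matrix
coefficients are exp-polynomial, and expands them in $\gamma$. The statement
about matrix coefficients is our Lemma \ref{lem:word}. It is attributed there
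to a Poincar\'e--Birkhoff--Witt argument, and we prove it in full.

Section 1 contains the definitions and the statements of the main results,
Theorems \ref{thm:graded} and \ref{thm:finite}, which are numbered as in
\cite{BZ}. Section 2 contains their proof. In Section 3 we apply the proof to
generalized Virasoro algebras, where it replaces the separate induction of
\cite[Section 3]{BZ} and gives a smaller bound.

\section{Exp-polynomial algebras and their modules}

We work over $\C$. The definitions below are those of \cite{BZ}.

\begin{definition}
A function on $\Z^r$ is \emph{exp-polynomial} if it is a finite linear
combination of monomials
\[
 (n_1,\dots,n_r)\longmapsto n_1^{p_1}\cdots n_r^{p_r}\,q_1^{n_1}\cdots q_r^{n_r},
 \qquad p_j\in\Z_{\ge0},\quad q_j\in\C\setminus\{0\}.
\]
A vector-valued function is exp-polynomial if its coordinates are.
\end{definition}

We use two properties of these functions.

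\begin{itemize}
\item[(E1)] They are closed under sums, under products, and under replacing a
variable by a sum of two variables.
\item[(E2)] If the variables of an exp-polynomial function $F$ are split into two
groups $\beta$ and $\gamma$, then $F$ is a finite sum
$F(\beta,\gamma)=\sum_{p=1}^d a_p(\beta)\,b_p(\gamma)$ with scalar-valued $a_p$.
\end{itemize}

The first follows from the binomial formula. The second holds because each
monomial is itself such a product.

\begin{definition}
A \emph{$\Z^n$-extragraded exp-polynomial Lie algebra} is a
$\Z\times\Z^n$-graded Lie algebra $G=\bigoplus_{i,\alpha}G^{(i)}_\alpha$ with the
following data. There are disjoint finite sets $K_i$, $i\in\Z$, and elements
$g_k(\alpha)$, $k\in K_i$, spanning $G^{(i)}_\alpha$, such that
\begin{equation}\label{eq:bracket}
 [g_k(\alpha),g_m(\beta)]=\sum_{s\in K_{i+j}}f^s_{k,m}(\alpha,\beta)\,
 g_s(\alpha+\beta),\qquad k\in K_i,\ m\in K_j,
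\end{equation}
with exp-polynomial functions $f^s_{k,m}$.
\end{definition}

The word \emph{degree} will refer to the $\Z$-grading, and we write $|k|=i$ for
$k\in K_i$. We denote by $G^-$, $G^{(0)}$ and $G^+$ the parts of $G$ of negative,
zero and positive degree.

\begin{definition}
A $\Z^n$-graded $G^{(0)}$-module $V=\bigoplus_\alpha V_\alpha$ is a
\emph{graded exp-polynomial module} if each $V_\alpha$ has a basis
$\{v_j(\alpha)\}_{j\in J}$ such that
\begin{equation}\label{eq:action}
 g_k(\alpha)v_j(\beta)=\sum_{s\in J}h^s_{k,j}(\alpha,\beta)\,v_s(\alpha+\beta),
 \qquad k\in K_0,\ j\in J,
\end{equation}
with exp-polynomial functions $h^s_{k,j}$. As in \cite[Theorem 1.5]{BZ}, the set
$J$ is assumed to be finite.
\end{definition}

\begin{definition}\label{def:M}
Let $G^+$ act on $V$ by zero and form the $\Z\times\Z^n$-graded module
\[
 \widetilde M(V)=U(G)\otimes_{U(G^{(0)}\oplus G^+)}V\simeq U(G^-)\otimes V .
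\]
Its part of degree zero is $V$. We define $M(V)$ as the quotient of
$\widetilde M(V)$ by the sum of all graded submodules that meet $V$ trivially,
that is, of all graded submodules lying in negative degrees.
\end{definition}

Thus $M(V)=U(G^-)V$ vanishes in positive degrees, its part of degree zero is $V$,
and it has no nonzero graded submodule lying in negative degrees.

\begin{theorem}\label{thm:graded}
Let $G$ be a $\Z^n$-extragraded exp-polynomial Lie algebra and let $V$ be a graded
exp-polynomial $G^{(0)}$-module. Then $\dim M(V)^{(i)}_\alpha<\infty$ for all
$i\in\Z$ and $\alpha\in\Z^n$. Moreover, for fixed $i$ these dimensions are bounded
independently of $\alpha$.
\end{theorem}

There is also a version in which $V$ carries no $\Z^n$-grading.

\begin{definition}
A $G^{(0)}$-module $V$ is a \emph{finite-dimensional exp-polynomial module} if it
has a finite basis $\{v_j\}_{j\in J}$ such that
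$g_k(\alpha)v_j=\sum_{s\in J}h^s_{k,j}(\alpha)v_s$ for $k\in K_0$, with
exp-polynomial functions $h^s_{k,j}$.
\end{definition}

For such $V$ the module $M(V)$ is given by Definition \ref{def:M}, using the
$\Z$-grading alone.

\begin{theorem}\label{thm:finite}
Let $G$ be a $\Z^n$-extragraded exp-polynomial Lie algebra and let $V$ be a
finite-dimensional exp-polynomial $G^{(0)}$-module. Then
$\dim M(V)^{(i)}<\infty$ for all $i\in\Z$.
\end{theorem}

Many applications are listed in \cite[Section 1]{BZ}. The following example
shows how our proof works in degree $-1$.

\begin{example}
The Virasoro-like algebra has a basis $g_i(\alpha)$, $i,\alpha\in\Z$, with
$[g_i(\alpha),g_j(\beta)]=(j\alpha-i\beta)g_{i+j}(\alpha+\beta)$. Let $V=\C v$ with
$g_0(\alpha)v=q^\alpha v$, where $q\neq0$. A vector $x\in M(V)^{(-1)}$ is
determined by the function $\gamma\mapsto g_1(\gamma)x$. For the spanning vector
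$x=g_{-1}(\beta)v$ this function is
\[
 \gamma\longmapsto-(\beta+\gamma)\,q^{\beta+\gamma}\,v .
\]
For every $\beta$ it lies in the span of $q^\gamma v$ and $\gamma q^\gamma v$.
Hence $\dim M(V)^{(-1)}\le2$.
\end{example}

\section{Proof of the two theorems}

We treat both theorems at once and write $M=M(V)$. In the setting of Theorem
\ref{thm:finite} we put $v_j(\alpha)=v_j$ for all $\alpha$, so that
\eqref{eq:action} holds in both cases. \emph{Homogeneous} refers to the
$\Z\times\Z^n$-grading in the first case and to the $\Z$-grading in the second.
Let $\pi\colon V\to\C^J$ be the linear map that sends each $v_j(\alpha)$ to the
$j$-th standard basis vector. It is injective on each homogeneous component of $V$.

A \emph{word} is an $M$-valued function of $\alpha_0,\dots,\alpha_r\in\Z^n$ of the
form
\[
 w(\alpha_0,\dots,\alpha_r)=g_{k_1}(\alpha_1)\cdots g_{k_r}(\alpha_r)\,v_j(\alpha_0),
\]
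with fixed indices $k_1,\dots,k_r$ and $j$. It has length $r$ and degree
$|k_1|+\dots+|k_r|$.

\begin{lemma}\label{lem:word}
If $w$ is a word of degree $0$, then $\pi\circ w$ is exp-polynomial.
\end{lemma}

\begin{proof}
We use induction on the length $r$. For $r=0$ the function is constant. Let
$r\ge1$ and write $x_p=g_{k_p}(\alpha_p)$. If $|k_1|<0$, then
$x_2\cdots x_rv_j(\alpha_0)$ has positive degree, so $w=0$. Otherwise we move $x_1$
to the right:
\[
 w=\sum_{p=2}^r x_2\cdots x_{p-1}[x_1,x_p]x_{p+1}\cdots x_r\,v_j(\alpha_0)
   +x_2\cdots x_r\,x_1v_j(\alpha_0).
\]
Expand the brackets by \eqref{eq:bracket}. The last term vanishes if $|k_1|>0$, and
we expand it by \eqref{eq:action} if $|k_1|=0$. Then $w$ becomes a finite sum of
terms $f(\alpha_1,\alpha_p)\,w'$ with $p\in\{0,2,\dots,r\}$. Here $f$ is
exp-polynomial, and $w'$ is a word of degree $0$ and length $r-1$ with
$\alpha_1+\alpha_p$ substituted for one of its variables. The induction hypothesis
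and (E1) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:graded} and \ref{thm:finite}]
Only negative degrees need attention, so fix $i\ge1$. Consider the sequences
$\bm=(m_1,\dots,m_r)$ of indices with all $|m_p|\ge1$ and
$|m_1|+\dots+|m_r|=i$. There are finitely many, since the sets $K_1,\dots,K_i$ are
finite. Each defines a linear map $\Phi_\bm$ from $M^{(-i)}$ to the space of
functions $(\Z^n)^r\to\C^J$:
\[
 \Phi_\bm(x)(\gamma_1,\dots,\gamma_r)
 =\pi\bigl(g_{m_1}(\gamma_1)\cdots g_{m_r}(\gamma_r)\,x\bigr).
\]

\smallskip
\noindent\textbf{Claim 1.} \emph{Each $\Phi_\bm$ has finite rank.}
\smallskip

Since $M=U(G^-)V$, the space $M^{(-i)}$ is spanned by the values of the words of
degree $-i$ with all $|k_p|\le-1$. There are finitely many such words. If
$w(\beta)$ is one of them, then
$g_{m_1}(\gamma_1)\cdots g_{m_r}(\gamma_r)w(\beta)$ is a word of degree $0$ in the
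variables $(\beta,\gamma)$. By Lemma \ref{lem:word} and (E2),
\[
 \Phi_\bm(w(\beta))(\gamma)=\sum_{p=1}^d a_p(\beta)\,b_p(\gamma).
\]
Hence $\Phi_\bm(w(\beta))$ lies in the span of $b_1,\dots,b_d$ for every $\beta$.
This proves Claim 1.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $x\in M^{(-i)}$ is homogeneous and
$\Phi_\bm(x)=0$ for all $\bm$, then $x=0$.}
\smallskip

The vectors $g_{m_1}(\gamma_1)\cdots g_{m_r}(\gamma_r)x$ are homogeneous and are
killed by $\pi$, so they are zero. They span the part of degree zero of $U(G^+)x$.
Therefore $U(G^+)x$ lies in negative degrees, and so does the graded submodule
$U(G)x=U(G^-)U(G^{(0)})U(G^+)x$. By the definition of $M$, this submodule is zero.
This proves Claim 2.

\smallskip
By Claim 2, every homogeneous component of $M$ of degree $-i$ embeds into
$\bigoplus_\bm\operatorname{Im}\Phi_\bm$. This space depends only on $i$, and it is
finite-dimensional by Claim 1.
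\end{proof}

\begin{remark}
A remark in \cite[Section 1]{BZ} allows $g_k(\alpha)$ to be defined only for
$\alpha$ in a sublattice depending on $k$, provided that undefined elements occur in
\eqref{eq:bracket} with coefficient zero. The proof covers this case too. Restrict
each variable to its sublattice, and read Lemma \ref{lem:word} as saying that
$\pi\circ w$ is the restriction of an exp-polynomial function. In the induction
step, any undefined value of $w'$ occurs with coefficient zero.
\end{remark}

\begin{remark}
The proof uses no property of the structure constants other than (E1) and (E2). It
is therefore valid over a field of any characteristic. It also allows $\Z^n$ to be
replaced by any abelian group, with any class of functions that contains the
constants and has these two properties.
\end{remark}

\section{Weight multiplicities over generalized Virasoro algebras}

Let $\Gamma$ be a nonzero additive subgroup of $\C$ with $\Gamma\cap\Z=0$. It need
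not be finitely generated. The centerless generalized Virasoro algebra $L$ has a
basis $d_x$, $x\in\Z\oplus\Gamma$, with $[d_x,d_y]=(y-x)d_{x+y}$. We grade it by
$L^{(i)}_a=\C d_{i+a}$. For $\lambda,\mu\in\C$, let $V(\lambda,\mu)$ be the
$L^{(0)}$-module with basis $v_b$, $b\in\Gamma$, and action
\[
 d_av_b=(b+\lambda+\mu a)\,v_{a+b},\qquad a,b\in\Gamma .
\]
Define $M=M(V(\lambda,\mu))$ by Definition \ref{def:M}, with $\Gamma$ in place of
$\Z^n$. The component $M^{(-i)}_a$ is the eigenspace of $d_0$ with eigenvalue
$\lambda-i+a$. These are the modules of \cite[Section 3]{BZ}, where the bound
$\dim M^{(-i)}_a\le1\cdot3\cdots(2i+1)$ is proved.

\begin{theorem}
For all $i\ge1$ and $a\in\Gamma$ we have $\dim M^{(-i)}_a\le\binom{3i}{i}$.
\end{theorem}

\begin{proof}
We follow Section 2 with $g_k(a)=d_{k+a}$ and $\pi(v_b)=1$. The structure constants
are polynomials of degree at most one in variables ranging over $\Gamma\subset\C$.
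Each step of the induction in Lemma \ref{lem:word} multiplies by one of them and
makes a linear substitution. So for a word $w$ of degree $0$ and length $r$, the
function $\pi\circ w$ is a polynomial of total degree at most $r$.

For $k\ge1$ and $b,c\in\Gamma$ we have
$[d_{1+b},d_{k+c-b}]=(k-1+c-2b)\,d_{k+1+c}$, and the coefficient is nonzero for a
suitable $b$. Hence $L^{(1)}$ generates $L^+$, and in the same way $L^{(-1)}$
generates $L^-$. It follows that $M^{(-i)}$ is spanned by the vectors
$d_{-1+\beta_1}\cdots d_{-1+\beta_i}v_{\beta_0}$. It also follows, as in Claim 2,
that the single map
\[
 \Phi(x)(\gamma_1,\dots,\gamma_i)=\pi\bigl(d_{1+\gamma_1}\cdots d_{1+\gamma_i}\,x\bigr)
\]
is injective on $M^{(-i)}_a$. Applying $\Phi$ to a spanning vector gives a word of
length $2i$. So the image of $\Phi$ consists of polynomial functions of
$\gamma_1,\dots,\gamma_i$ of total degree at most $2i$, and these form a space of
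dimension at most $\binom{3i}{i}$.
\end{proof}

For $i=1,2,3,4$ this bound is $3,15,84,495$, while that of \cite{BZ} is
$3,15,105,945$. The ratio of consecutive terms is less than $27/4$ in the first
sequence and equals $2i+3$ in the second, so the new bound is smaller for all
$i\ge3$. We do not claim that it is sharp.

\begin{thebibliography}{BZ}

\bibitem[BB]{BB} S. Berman, Y. Billig, Irreducible representations for toroidal Lie
algebras, \emph{J. Algebra} 221 (1999), 188--231.

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of simple $W_n$-modules with
finite-dimensional weight spaces, arXiv:1304.5458.

\bibitem[BZ]{BZ} Y. Billig, K. Zhao, Weight modules over exp-polynomial Lie algebras,
\emph{J. Pure Appl. Algebra} 191 (2004), 23--42; arXiv:math/0305293. Numbered
references are to the arXiv version.

\bibitem[LZ]{LZ} R. Lu, K. Zhao, Classification of irreducible weight modules over
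higher rank Virasoro algebras, arXiv:math/0308133.

\bibitem[Sa]{Sa} A. Savage, Classification of irreducible quasifinite modules over map
Virasoro algebras, arXiv:1107.4365.

\bibitem[Sh]{Sh} N. N. Shapovalov, On a bilinear form on the universal enveloping
algebra of a complex semisimple Lie algebra, \emph{Funct. Anal. Appl.} 6 (1972),
307--312.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Simple weight modules with finite-dimensional weight
spaces over Witt superalgebras, arXiv:2001.04089.

\end{thebibliography}

\end{document}
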